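\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thrm}{Theorem}[subsection]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lemm}[thrm]{Lemma}
\newtheorem{corr}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{nttn}[thrm]{Notation}
\newtheorem{rmrk}[thrm]{Remark}

\newcommand\V{\mathbb V}
\newcommand\A{\mathbb A}
\newcommand\cont{\mathfrak c}
\newcommand\fa{\mathit{fa}}
\newcommand\Tip{\mathit{Tip}}
\newcommand\gap{\mathit{gap}}
\newcommand\app{\mathsf{app}}
\newcommand\lam{\mathsf{lam}}
\newcommand\id{\mathrm{id}}
\newcommand\red{\to_\Pi}
\newcommand\ssm{{:=}}
\newcommand\sm{{\mapsto}}
\newcommand\cls[1]{\langle #1\rangle}
\newcommand\den[1]{\llbracket #1\rrbracket}
\newcommand\india{\mathsf{inDi}\forall_\bullet}

\title{Topological completeness of the untyped $\lambda$-calculus\\ for metric spaces, with full function spaces}
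\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every $\lambda$-theory is the theory of a connected metric space $X$ which has as a retract the space $X^X$ of \emph{all} its continuous self-maps. If the theory is extensional then $X$ is isometric to $X^X$. An ordered version covers all theories of reduction. This strengthens the topological completeness theorem of Gabbay and Gabbay, and shows that the category of Hausdorff $k$-spaces contains nondegenerate models of the $\lambda$-calculus.

\medskip\noindent
\emph{Keywords:} lambda-calculus, topological completeness, reflexive objects, $k$-spaces, rigid spaces, nominal techniques.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

We show that the untyped $\lambda$-calculus is complete for metric spaces in which every continuous function is represented by a point. More precisely, given any $\lambda$-theory $\Pi$ we construct a connected metric space $X$ with these properties:
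\begin{itemize}
\item The exponential $X^X$, formed in the category of Hausdorff $k$-spaces, is the set of all continuous maps $X\to X$ under the supremum metric.
\item $X^X$ is a retract of $X$. If $\Pi$ is extensional then $X^X$ is isometric to $X$.
\item The equations valid in $X$ are exactly those of $\Pi$.
\end{itemize}
The full statement is Theorem~\ref{thrm.main}, which also covers theories of reduction. It is proved in ZFC.

The starting point is the topological completeness theorem of Gabbay and Gabbay \cite{GG}. The tools are adapted from two older sources: \'Swierczkowski's topologies on free algebras \cite{Sw}, and de Groot's transfinite construction of spaces with few self-maps \cite{dG}.

\subsection{The contributions in brief}

\begin{enumerate}
\item \emph{Full function spaces.}
For each reduction theory containing $\eta$-expansion, \cite[Subsection~11.9]{GG} gives a nominal spectral space whose compact open sets validate exactly that theory. Terms there denote open sets, and continuous functions are not required to be representable. We obtain completeness with this requirement imposed. The completeness theorem of \cite{GG} follows from ours (Corollary~\ref{corr.GG}).
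\item \emph{No $\eta$-rule is assumed.}
This generality was available for the Kripke-style models of \cite{GG14}, which are not full function space models.
\item \emph{Hausdorff models exist.}
Hofmann and Mislove proved that compact Hausdorff models are degenerate \cite{HM}, which left the case of general Hausdorff $k$-spaces open. We know of no earlier nondegenerate example, for any theory.
\item \emph{Every theory occurs.}
This is false for Scott's semantics \cite{HR}, and for every semantics by partial orders with a least element \cite{Sa}. The closest positive result we know with full function spaces realises the single theory $\lambda\beta\eta$, using $\omega_1$-continuous maps \cite{DHP}.
\item \emph{Representation.}
Every $\lambda$-algebra with at most continuum many elements embeds in a reflexive metric space (Corollary~\ref{corr.embed}).
\end{enumerate}

\subsection{The idea of the construction}

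A point of $X$ is a term modulo $\Pi$, and the free atoms of that term are themselves points of a metric space. Two terms are close when a small displacement of atoms turns one into the other.

The atoms lie in a \emph{book}, which consists of continuum many rectangular pages glued along a spine. Each page has a marked corner at which its atoms converge to a prescribed term, and every term is prescribed somewhere. We then discard atoms until every continuous $f:X\to X$ is given on each page by a single term. Since the pages share the spine, this term is the same on all pages. Since every point of $X$ is a limit of atoms, it gives $f$ everywhere.

Continuity of $\lambda$-abstraction comes from a metric form of freshness. Countably many terms involve only countably many pages, and an atom in the middle of any other page behaves for them as a fresh variable does.

\subsection{Map of the paper}

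Section~\ref{sect.background} fixes the notions of theory and model. Section~\ref{sect.metric} puts a metric on terms; its two main tools are Lemma~\ref{lemm.collapse} and Proposition~\ref{prop.fresh}. Section~\ref{sect.rigid} chooses the atoms, and its key step is Proposition~\ref{prop.segment}. Section~\ref{sect.complete} computes the function space and proves completeness. Section~\ref{sect.nominal} returns to nominal lattices. Related work is discussed in the Conclusions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background on theories and spaces}
\label{sect.background}

\subsection{Terms and theories}

Write $\cont=2^{\aleph_0}$. Fix a countably infinite set $\V$ of \textbf{variables}, and a possibly empty set $K$ of \textbf{constants} with $|K|\leq\cont$.

\begin{nttn}
Given a set of \textbf{atoms} $\A\supseteq\V$, terms are generated by $s::=a\mid k\mid ss\mid\lambda a.s$ with $a\in\A$ and $k\in K$, and are identified up to $\alpha$-equivalence. The set of free atoms of $s$ is $\fa(s)$. For $S\subseteq\A$ we put $\Lambda(S)=\{s\mid\fa(s)\subseteq S\}$.

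A \textbf{substitution} is a function $\theta:\A\to\Lambda(\A)$. It acts on terms simultaneously and without capture, giving $\theta s$. We write $s[a\ssm u]$ when only $a$ is replaced.
\end{nttn}

\begin{defn}
\label{defn.theory}
A \textbf{reduction theory} $\Pi$ is a preorder $\red$ on $\Lambda(\V)$ such that:
\begin{enumerate}
\item $s\red s'$ and $t\red t'$ imply $st\red s't'$.
\item $s\red s'$ implies $\lambda a.s\red\lambda a.s'$.
\item $s\red s'$ implies $\theta s\red\theta s'$, for every $\theta:\V\to\Lambda(\V)$.
\item $(\lambda a.s)u\red s[a\ssm u]$.
\end{enumerate}
It \textbf{has $\eta$-expansion} when $s\red\lambda a.sa$ for $a\notin\fa(s)$. It is \textbf{trivial} when it relates all pairs of terms. A \textbf{$\lambda$-theory} is a symmetric reduction theory, and it is \textbf{extensional} when it has $\eta$-expansion.
\end{defn}

The theories of \cite[Subsection~10.3]{GG} on $\lambda$-terms are those with $\eta$-expansion. Clause~3 appears there as closure under permutations and single substitutions, which is equivalent.

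\begin{rmrk}
\label{rmrk.extend}
A reduction theory extends to $\Lambda(\A)$ for any $\A\supseteq\V$: put $s\red t$ when this holds after an injective renaming of $\fa(s)\cup\fa(t)$ into $\V$. By clause~3 the choice of renaming is irrelevant. The extension is a preorder satisfying clauses~1 to~4, and has $\eta$-expansion if $\Pi$ does, because each instance of these conditions involves finitely many atoms.

Write $s\equiv t$ when $s\red t$ and $t\red s$. This is a congruence closed under substitutions. By induction on $r$, if $u\red u'$ then $r[a\ssm u]\red r[a\ssm u']$.
\end{rmrk}

\begin{lemm}
\label{lemm.instance}
If the atom $z$ is not free in $p$ or $q$, then $p[a\ssm z]\red q[a\ssm z]$ if and only if $p\red q$. The same holds for $\equiv$.
\end{lemm}
\begin{proof}
Apply clause~3 with $[z\ssm a]$ in one direction and with $[a\ssm z]$ in the other.
\end{proof}

\subsection{Some topology}

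A \textbf{$k$-space} is a Hausdorff space in which a set is closed whenever it meets every compact set in a closed set. So a map out of a $k$-space is continuous if it is continuous on compact subsets. The category of $k$-spaces and continuous maps is cartesian closed \cite{St}. Its exponential $X^X$ consists of all continuous self-maps of $X$, with the $k$-space refinement of the compact-open topology. Metric spaces are $k$-spaces, and their finite products in this category are the usual ones.

We use two classical facts, for which see \cite{En}.

\begin{thrm}
\label{thrm.classical}
\begin{enumerate}
\item A compact metric space with fewer than $\cont$ points is countable.
\item (Sierpi\'nski.) If a compact interval is the union of countably many pairwise disjoint closed sets, then only one of them is nonempty.
\end{enumerate}
\end{thrm}

\begin{defn}
Suppose $Y$ and $W$ are metric spaces, $D\subseteq Y$, and $\varphi:D\to W$. For $z$ in the closure of $D$, say $\varphi$ has \textbf{limit} $w$ at $z$ when $\varphi(z_n)$ converges to $w$ for every sequence $(z_n)$ in $D$ converging to $z$. We allow $z_n=z$. Write $\bar\varphi(z)$ for the limit, where it exists.
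\end{defn}

\begin{lemm}
\label{lemm.limit}
$\bar\varphi$ is continuous on its domain.
\end{lemm}
\begin{proof}
Take $z$ in the domain and $\epsilon>0$. There is an open ball $U$ about $z$ such that $\varphi(U\cap D)$ lies in the closed $\epsilon$-ball about $\bar\varphi(z)$. Every value of $\bar\varphi$ on $U$ is a limit of points of $\varphi(U\cap D)$, so it lies in that closed ball too.
\end{proof}

\subsection{Full models and soundness}

\begin{defn}
\label{defn.model}
A \textbf{full model} consists of a nonempty $k$-space $X$, a closed partial order $\leq$ on $X$, a point $k_X$ for each $k\in K$, and continuous maps
$$
\app:X\to X^X\qquad\text{and}\qquad\lam:X^X\to X .
$$
Ordering $X^X$ pointwise, we require that:
\begin{enumerate}
\item $\app$, $\lam$, and every $\app(\xi)$ are monotone.
\item $\app\circ\lam\leq\id$.
\end{enumerate}
The model is \textbf{$\eta$-expansive} when $\id\leq\lam\circ\app$. It is a \textbf{reflexive space} when $\leq$ is equality. We abbreviate $\app(\xi)(\zeta)$ to $\xi\cdot\zeta$.
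\end{defn}

A reflexive space is thus a reflexive object in $k$-spaces, in the standard sense \cite[Chapter~5]{Ba}. Weakening the retraction to an inequality is the usual way to model reduction; see \cite{Se03}.

\begin{defn}
For a full model $X$ and a valuation $\nu:\V\to X$, define
$$
\begin{array}{r@{\ }l@{\qquad}r@{\ }l}
\den{a}\nu=&\nu(a) & \den{st}\nu=&\den{s}\nu\cdot\den{t}\nu\\
\den{k}\nu=&k_X & \den{\lambda a.s}\nu=&\lam\bigl(\xi\mapsto\den{s}\nu[a\ssm\xi]\bigr).
\end{array}
$$
By induction and cartesian closure, $\den{s}$ is a continuous map $X^S\to X$ for each finite $S\supseteq\fa(s)$, so the last clause makes sense. Write $X\vDash s\leq t$ when $\den{s}\nu\leq\den{t}\nu$ for all $\nu$. The set of such pairs $(s,t)$ is the \textbf{theory of $X$}.
\end{defn}

\begin{prop}[Soundness]
\label{prop.sound}
The theory of a full model is a reduction theory. It has $\eta$-expansion if the model is $\eta$-expansive, and it is a $\lambda$-theory if the model is a reflexive space.
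\end{prop}
\begin{proof}
By induction on $s$ we have $\den{\theta s}\nu=\den{s}(a\mapsto\den{\theta a}\nu)$. This gives clause~3 of Definition~\ref{defn.theory}, and together with $\app\circ\lam\leq\id$ it gives clause~4. Clauses~1 and~2 follow from monotonicity. If $a\notin\fa(s)$ then $\den{\lambda a.sa}\nu=\lam(\app(\den{s}\nu))$, which gives the claim about $\eta$. If $\leq$ is equality then the theory is symmetric.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A metric on terms}
\label{sect.metric}

From here to the proof of Theorem~\ref{thrm.main}, fix a reduction theory $\Pi$ and a variable $x\in\V$.

\subsection{The book of atoms}

\begin{defn}
Let $I=\{1,2,\dots\}\times\mathbb R$. The \textbf{book} $P$ is the set $I\times[0,4]\times[0,1]$, with $(i,0,y)$ and $(j,0,y)$ identified for all $i$, $j$, and $y$. It has the metric
$$
\rho\bigl((i,r,y),(j,r',y')\bigr)=|y-y'|+
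\begin{cases}|r-r'|&\text{if }i=j\\ r+r'&\text{if }i\neq j.\end{cases}
$$
\begin{itemize}
\item The \textbf{page} $Q_i$ is the rectangle $\{i\}\times[0,4]\times[0,1]$.
\item The \textbf{spine} is the edge $r=0$ common to all pages, and $Q_i^+$ is $Q_i$ without the spine.
\item The \textbf{middle} $M_i$ of $Q_i$ is the part with $1<r<3$.
\item The \textbf{tip} of $Q_i$ is $\tau_i=(i,4,0)$, and $\Tip$ is the set of all tips.
\item The index $i=(n,c)$, and every point of $Q_i^+$, has \textbf{level} $n$. Points of the spine have level $0$.
\end{itemize}
\end{defn}

\begin{rmrk}
\label{rmrk.geometry}
We will need three facts about these distances. Distinct tips are at distance $8$. A point at distance less than $1$ from $\tau_i$ lies in $Q_i^+$. A point at distance less than $1$ from some $g\in M_i$ lies in $Q_i^+$ and is not a tip.
\end{rmrk}

\begin{defn}
\label{defn.e}
Let $B=P\setminus\Tip$ be the set of \textbf{located atoms}, and let $\A$ be the disjoint union of $\V$ and $B$. Extend $\Pi$ to $\Lambda(\A)$ by Remark~\ref{rmrk.extend}.

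For each $n\geq1$ there are $\cont$ terms in $\Lambda(B)$ whose free atoms all have level less than $n$. Choose a surjection $i\mapsto t_i$ onto these terms from the indexes of level $n$. Define $e:P\to\Lambda(B)$ by
$$
e(z)=z\quad(z\in B)\qquad\text{and}\qquad e(\tau_i)=t_i .
$$
\end{defn}

So every term of $\Lambda(B)$ is some $t_i$, and the free atoms of $t_i$ have lower level than the points of $Q_i^+$.

\subsection{Links and distance}

\begin{defn}
\label{defn.links}
A \textbf{linkage} is a finite set $E\subseteq P\times P$. Its elements are \textbf{links}, and its \textbf{length} is $\ell(E)=\sum_{(z,z')\in E}\rho(z,z')$. Its \textbf{components} are those of the undirected graph with vertex set $P$ and edge set $E$.

Let $\approx_E$ be the least equivalence relation on $\Lambda(\A)$ which contains $\equiv$ and all \textbf{basic pairs}
$$
\bigl(r[a\ssm e(z)],\ r[a\ssm e(z')]\bigr)\qquad\text{where }r\in\Lambda(\A),\ a\in\A,\ (z,z')\in E.
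$$
Define
$$
\boxed{\ d(s,t)=\inf\bigl(\{1\}\cup\{\ell(E)\mid s\approx_E t\}\bigr).\ }
$$
\end{defn}

Note that $\approx_\varnothing$ is $\equiv$. If $z$ and $z'$ lie in one component then $\rho(z,z')\leq\ell(E)$ and $e(z)\approx_E e(z')$. The atom $a$ in a basic pair can be renamed to avoid any given finite set.

\begin{lemm}
\label{lemm.links}
\begin{enumerate}
\item If $\theta a\approx_E\theta'a$ for all $a\in\fa(r)$, then $\theta r\approx_E\theta'r$.
\item Suppose $\theta e(z)\approx_{E'}\theta e(z')$ for all $(z,z')\in E$. Then $s\approx_E t$ implies $\theta s\approx_{E'}\theta t$.
\item If $s\approx_E t$ then $s[x\ssm u]\approx_E t[x\ssm u]$ and $\lambda x.s\approx_E\lambda x.t$.
\end{enumerate}
\end{lemm}
\begin{proof}
\begin{enumerate}
\item We can pass from $\theta$ to $\theta'$ one atom at a time, so it is enough to show that $u\approx_E u'$ implies $r[a\ssm u]\approx_E r[a\ssm u']$ for all $r$ and $a$. If $u\equiv u'$ this is Remark~\ref{rmrk.extend}. Basic pairs go to basic pairs, because for fresh $b$ we have
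$r[a\ssm r'[b\ssm v]]=(r[a\ssm r'])[b\ssm v]$.
\item Substitutions preserve $\equiv$, so consider a basic pair built from $r$ and $a$. Rename $a$ so that it is not free in $\theta b$ for $b\in\fa(r)\setminus\{a\}$. Let $r'$ result from applying $\theta$ to the free atoms of $r$ other than $a$. Then $\theta(r[a\ssm v])=r'[a\ssm\theta v]$ for all $v$, and part~1 applies.
\item No $e(z)$ has $x$ free. So the first claim is an instance of part~2. For the second, $\lambda x$ preserves $\equiv$, and it preserves basic pairs because $\lambda x.(r[a\ssm e(z)])=(\lambda x.r)[a\ssm e(z)]$ when $a\neq x$.
\qedhere
\end{enumerate}
\end{proof}

\begin{corr}
\label{corr.nonexp}
$d$ is a pseudometric which vanishes on $\equiv$, and:
\begin{enumerate}
\item $d(r[a\ssm u],r[a\ssm u'])\leq d(u,u')$.
\item $d(s[x\ssm u],t[x\ssm u])\leq d(s,t)$ and $d(\lambda x.s,\lambda x.t)\leq d(s,t)$.
\item $d(e(z),e(z'))\leq\rho(z,z')$ for all $z,z'\in P$.
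\end{enumerate}
\end{corr}
\begin{proof}
For the triangle inequality take the union of two linkages. Parts~1 and~2 follow from Lemma~\ref{lemm.links}. For part~3 take $E=\{(z,z')\}$.
\end{proof}

\subsection{Collapsing a short linkage}

We must show that $d$ separates inequivalent terms, although we know nothing specific about $\Pi$. Following \'Swierczkowski \cite{Sw}, we undo a short linkage by a substitution. The levels are there to make this work at the tips.

\begin{defn}
For finite $F\subseteq\A$, let $\gap(F)$ be the infimum of $1$ and of the distances between distinct points of $(F\cap B)\cup\Tip$.
\end{defn}

Each point of $F\cap B$ is within distance $1$ of at most one tip, so $\gap(F)>0$.

\begin{lemm}
\label{lemm.collapse}
If $\ell(E)<\gap(F)$ then there is a substitution $\theta$ such that:
\begin{enumerate}
\item $\theta$ fixes every atom in $F\cup\V$.
\item $s\approx_E t$ implies $\theta s\equiv\theta t$.
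\item On each component without a tip, $\theta$ is constant, and its value is an atom of that component.
\end{enumerate}
\end{lemm}
\begin{proof}
Each component contains at most one point of $(F\cap B)\cup\Tip$. Let $\theta$ fix $\V$. Send all atoms of a component without a tip to one chosen member of it, choosing the member in $F$ if there is one.

Any remaining atom $z$ shares a component with a unique tip $\tau_i$. By Remark~\ref{rmrk.geometry} $z\in Q_i^+$, so the free atoms of $t_i$ have lower level than $z$. We can therefore define $\theta z=\theta t_i$ by recursion on level.

Parts~1 and~3 hold by construction. Also $\theta e(z)=\theta e(z')$ for every link $(z,z')$, so part~2 follows from Lemma~\ref{lemm.links}(2) with $E'=\varnothing$.
\end{proof}

\begin{nttn}
Write $\cls{s}$ for the $\equiv$-class of $s$. Put $W(S)=\{\cls{s}\mid s\in\Lambda(S)\}$ and $W=W(\A)$. Partially order $W$ by $\cls{s}\leq\cls{t}$ when $s\red t$.
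\end{nttn}

\begin{prop}
\label{prop.metric}
$d$ induces a metric on $W$, and $\leq$ is closed for this metric. Moreover $s\not\equiv t$ implies $d(s,t)\geq\gap(\fa(s)\cup\fa(t))$.
\end{prop}
\begin{proof}
Take any $s$ and $t$ and put $F=\fa(s)\cup\fa(t)$. If $d(s,t)<\gap(F)$ then Lemma~\ref{lemm.collapse} gives $s=\theta s\equiv\theta t=t$. This proves the last claim, so $d$ is a metric on $W$.

Suppose $(\cls{s},\cls{t})$ is in the closure of $\leq$. Choose $s'\red t'$ with $d(s,s')+d(t,t')<\gap(F)$. Taking a union, we get $E$ with $s\approx_E s'$ and $t\approx_E t'$ and $\ell(E)<\gap(F)$. Lemma~\ref{lemm.collapse} now gives $s\equiv\theta s'\red\theta t'\equiv t$.
\end{proof}

\subsection{Fresh pages}

The next result is the metric counterpart of Lemma~\ref{lemm.instance}.

\begin{prop}
\label{prop.fresh}
For every countable $R\subseteq\Lambda(\A)$ there is $i\in I$ such that
$$
d(p[x\ssm g],q[x\ssm g])=d(p,q)\qquad\text{for all }p,q\in R\text{ and }g\in M_i .
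$$
\end{prop}
\begin{proof}
By closing off in countably many steps, choose a countable $J\subseteq I$ such that $P_J=\bigcup_{j\in J}Q_j$ contains the free located atoms of every term in $R$ and of every $t_j$ with $j\in J$. Take $i\notin J$ and $g\in M_i$.

The inequality $\leq$ is Corollary~\ref{corr.nonexp}(2). For the other, suppose $p[x\ssm g]\approx_E q[x\ssm g]$ with $\ell(E)<1$. We show that $p\approx_E q$.

Call a component \emph{outer} when it contains $g$, or a tip $\tau_j$ with $j\notin J$. By Remark~\ref{rmrk.geometry} no component contains two points of $\Tip\cup\{g\}$, and outer components are disjoint from $P_J$. Define $\theta$ by recursion on level:
\begin{itemize}
\item $\theta z=x$ if $z$ is in the component of $g$.
\item $\theta z=\theta t_j$ if $z$ is an atom in the component of $\tau_j$ and $j\notin J$.
\item $\theta$ fixes all other atoms.
\end{itemize}
In particular $\theta$ fixes $\V$ and the atoms of $P_J$, so it fixes $t_j$ for $j\in J$.

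Consider a link $(z,z')$. If its component is outer then $\theta e(z)=\theta e(z')$. Otherwise $\theta e(z)=e(z)\approx_E e(z')=\theta e(z')$. By Lemma~\ref{lemm.links}(2),
\[
p=\theta(p[x\ssm g])\approx_E\theta(q[x\ssm g])=q.\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A space whose continuous maps are all definable}
\label{sect.rigid}

Our model will be $W(G)$ for a suitable $G\subseteq B$. In choosing $G$ we can destroy the continuity of any map whose value at some available atom $z$ needs a new atom other than $z$. We first examine the maps that this method cannot destroy.

\subsection{Continuous families of terms along a segment}

\begin{prop}
\label{prop.segment}
Suppose $S\subseteq B$ has fewer than $\cont$ elements, and $L\subseteq B\setminus S$ is a closed line segment in a page. Suppose $p_z\in\Lambda(S\cup\{x\})$ for each $z\in L$, and that
$$
\psi:L\to W,\qquad\psi(z)=\cls{p_z[x\ssm z]}
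$$
is continuous. Then $p_z\equiv p_{z'}$ for all $z,z'\in L$.
\end{prop}
\begin{proof}
Write $F_z=\fa(p_z)\cup\{z\}$ and $\delta(z,z')=d(\psi(z),\psi(z'))+\rho(z,z')$.

\medskip\noindent
\emph{Step 1. Suppose $\delta(z,z')<\min(\gap(F_z),\gap(F_{z'}))$. Then $d(p_z,p_{z'})\leq\delta(z,z')$, and $p_z\equiv\theta p_{z'}$ for some $\theta$ which maps $\fa(p_{z'})$ to atoms.}

Choose a linkage $E$ containing $(z,z')$, with $p_z[x\ssm z]\approx_E p_{z'}[x\ssm z']$, and with length less than both gaps. For any $\epsilon>0$ we can also arrange $\ell(E)<\delta(z,z')+\epsilon$. Let $\theta$ be given by Lemma~\ref{lemm.collapse} for $E$ and $F_z$. The component of $z$ has no tip and contains $z'$, so $\theta z'=\theta z=z$.

Consider $w\in\fa(p_{z'})\setminus\{x\}$. Then $w\in S$, so $w\neq z'$. Since $\ell(E)<\gap(F_{z'})$, the component of $w$ contains neither a tip nor $z'$, and hence does not contain $z$. So $\theta w$ is a located atom, $\theta w\neq z$, and $\theta w\approx_E w$. It follows that $z$ is not free in $\theta p_{z'}$, and that
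$$
\begin{array}{r@{\ }l@{\qquad}l}
p_z[x\ssm z]=&\theta(p_z[x\ssm z])&\text{Lemma~\ref{lemm.collapse}(1)}\\
\equiv&\theta(p_{z'}[x\ssm z'])&\text{Lemma~\ref{lemm.collapse}(2)}\\
=&(\theta p_{z'})[x\ssm z]&\theta z'=z,\ \theta x=x,\ \theta w\neq x.
\end{array}
$$
Also $z$ is not free in $p_z$, so $p_z\equiv\theta p_{z'}$ by Lemma~\ref{lemm.instance}. By Lemma~\ref{lemm.links}(1) $\theta p_{z'}\approx_E p_{z'}$. Thus $d(p_z,p_{z'})\leq\ell(E)$, and $\epsilon$ was arbitrary.

\medskip\noindent
\emph{Step 2. The set $\{\cls{p_z}\mid z\in L\}$ is countable.}

For $n\geq1$ let $L_n=\{z\in L\mid\gap(F_z)\geq1/n\}$, and let $\overline{L}_n\subseteq L$ be its closure. These sets cover $L$, so it is enough to show that each $Z_n=\{\cls{p_z}\mid z\in\overline{L}_n\}$ is countable.

Fix $z\in\overline{L}_n$. As $z'$ tends to $z$ within $L_n$, the number $\delta(z,z')$ tends to $0$ while $\gap(F_{z'})\geq1/n$. So Step~1 eventually applies, and $\cls{p_{z'}}$ tends to $\cls{p_z}$. By Lemma~\ref{lemm.limit} the map $z\mapsto\cls{p_z}$ is continuous on $\overline{L}_n$. Therefore $Z_n$ is compact.

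Now take a countable dense $D\subseteq L_n$. By Step~1, for each $z\in\overline{L}_n$ there is $z'\in D$ with $p_z\equiv\theta p_{z'}$, where $\theta$ maps $\fa(p_{z'})$ to atoms. Substitute $x$ for every atom outside $S\cup\{x\}$ on both sides. This leaves $p_z$ unchanged, so we may assume that $\theta$ maps $\fa(p_{z'})$ into $S\cup\{x\}$. There are at most $|S|+\aleph_0<\cont$ terms $\theta p_{z'}$ of this form. By Theorem~\ref{thrm.classical}(1) $Z_n$ is countable.

\medskip\noindent
\emph{Step 3. That set has one element.}

For $p\in\Lambda(S\cup\{x\})$, Lemma~\ref{lemm.instance} gives
$$
\{z\in L\mid p_z\equiv p\}=\{z\in L\mid\psi(z)=\cls{p[x\ssm z]}\}.
$$
This set is closed, because $z\mapsto\cls{p[x\ssm z]}$ is continuous by Corollary~\ref{corr.nonexp}. By Step~2, countably many such sets partition $L$. Theorem~\ref{thrm.classical}(2) finishes the proof.
\end{proof}

\subsection{Choosing the atoms}

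Consider the triples $(i,D,\varphi)$ where $i\in I$, the set $D\subseteq Q_i\cap B$ is countable and dense in $Q_i$, and $\varphi:D\to W(B)$ is any function. There are $\cont^{\aleph_0}=\cont$ of them. List them as $(i_\alpha,D_\alpha,\varphi_\alpha)_{\alpha<\cont}$. Also list nonempty relatively open subsets of pages as $(U_\alpha)_{\alpha<\cont}$, in such a way as to include a base for every page.

\begin{defn}
\label{defn.G}
We \textbf{accept} and \textbf{reject} located atoms by recursion on $\alpha<\cont$. Begin by accepting a countably infinite subset of the spine. At stage $\alpha$, let $H_\alpha$ be the set of atoms rejected at earlier stages, and proceed as follows.
\begin{enumerate}
\item Accept a point of $(U_\alpha\cap B)\setminus H_\alpha$. Let $G_\alpha$ be the set of all atoms accepted up to this moment.
\item Call $z\in(Q_{i_\alpha}\cap B)\setminus H_\alpha$ a \textbf{witness} when $\varphi_\alpha$ does not have a limit at $z$ that belongs to $W(G_\alpha\cup\{z\})$. If there is a witness, choose one and accept it.
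\item If a witness $z$ was chosen and $\varphi_\alpha$ has a limit at $z$ in $W(B)$, write this limit as $\cls{u}$ with $u\in\Lambda(B)$. Reject all atoms in $\fa(u)\setminus(G_\alpha\cup\{z\})$.
\end{enumerate}
Let $G$ be the set of all accepted atoms, and define
$$
\boxed{\ X_\Pi=W(G)\ }
$$
with the metric and order inherited from $W$.
\end{defn}

Each stage decides finitely many atoms. So $G_\alpha$ and $H_\alpha$ have at most $|\alpha|+\aleph_0<\cont$ elements, and step~1 is always possible. No atom is both accepted and rejected. The set $G$ is dense in every page and contains infinitely many points of the spine.

\begin{lemm}
\label{lemm.witness}
If the witness $z$ is chosen at stage $\alpha$, then $\varphi_\alpha$ has no limit at $z$ in $X_\Pi$.
\end{lemm}
\begin{proof}
Suppose the limit is $\cls{v}$ with $v\in\Lambda(G)$. Then step~3 was carried out with some $u\equiv v$. Let $\theta$ send the atoms rejected in that step to $z$, and fix all others. These atoms are not in $G$, so $v=\theta v\equiv\theta u$. But $\theta u\in\Lambda(G_\alpha\cup\{z\})$, so $z$ was not a witness.
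\end{proof}

\subsection{The definability theorem}

\begin{defn}
For $p\in\Lambda(G\cup\{x\})$ define $f_p:X_\Pi\to X_\Pi$ by $f_p\cls{u}=\cls{p[x\ssm u]}$.
\end{defn}

By Remark~\ref{rmrk.extend} $f_p$ is well-defined and monotone. By Corollary~\ref{corr.nonexp}(1) it is \textbf{nonexpansive}, meaning that it does not increase distances.

\begin{thrm}
\label{thrm.definable}
Every continuous $f:X_\Pi\to X_\Pi$ equals $f_p$ for some $p\in\Lambda(G\cup\{x\})$.
\end{thrm}
\begin{proof}
\emph{One page.}
Fix $i\in I$. Choose a countable dense $D\subseteq G\cap Q_i$ and put $\varphi(z)=f\cls{z}$ for $z\in D$. The triple $(i,D,\varphi)$ was treated at some stage $\alpha$.

By Corollary~\ref{corr.nonexp}(3) and continuity of $f$, the function $\varphi$ has limit $f\cls{z}\in X_\Pi$ at every $z\in G\cap Q_i$. A chosen witness would lie in $G\cap Q_i$, so by Lemma~\ref{lemm.witness} there was no witness at stage $\alpha$. Put
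$$
S=G_\alpha\cup H_\alpha\qquad\text{and}\qquad Y=(Q_i\cap B)\setminus S .
$$
For every $z\in Y$ the limit $\bar\varphi(z)$ exists and lies in $W(G_\alpha\cup\{z\})$. So we can write
$$
\bar\varphi(z)=\cls{p_z[x\ssm z]}\qquad\text{with }p_z\in\Lambda(G_\alpha\cup\{x\}).
$$
By Lemma~\ref{lemm.limit} and Proposition~\ref{prop.segment}, the class $\cls{p_z}$ is constant along every segment contained in $Y$.

Take any $z,z'\in Y$, and choose a nondegenerate segment $N\subseteq Q_i$ whose line misses both points. The segments from $z$ to the points $m\in N$ meet one another only at $z$, and similarly for $z'$. Since $Q_i\setminus Y$ has fewer than $\cont$ points, for some $m$ both segments lie in $Y$. Hence $p_z\equiv p_m\equiv p_{z'}$.

So there is one term $p^i\in\Lambda(G\cup\{x\})$ with $\bar\varphi(z)=\cls{p^i[x\ssm z]}$ on $Y$. Both sides are continuous on $Y\cup(G\cap Q_i)$, and $Y$ is dense in $Q_i$. Therefore
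$$
f\cls{z}=\cls{p^i[x\ssm z]}\qquad\text{for all }z\in G\cap Q_i .
$$

\emph{All pages.}
Given $i,j\in I$, choose $g\in G$ on the spine and not free in $p^i$ or $p^j$. Then $p^i[x\ssm g]\equiv p^j[x\ssm g]$, so $p^i\equiv p^j$ by Lemma~\ref{lemm.instance}. Thus there is a single $p$ with $f\cls{z}=f_p\cls{z}$ for all $z\in G$.

\emph{All points.}
Take $t\in\Lambda(G)$. By Definition~\ref{defn.e} $t=e(\tau_i)$ for some $i$. Choose $z_n\in G\cap Q_i$ converging to $\tau_i$. By Corollary~\ref{corr.nonexp}(3) $\cls{z_n}$ converges to $\cls{t}$. Since $f$ and $f_p$ are continuous, $f\cls{t}=f_p\cls{t}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Completeness}
\label{sect.complete}

\subsection{The function space}

In this subsection and the next, write $X$ for $X_\Pi$. For continuous $f,h:X\to X$ put $d_\infty(f,h)=\sup_{\xi\in X}d(f(\xi),h(\xi))$.

\begin{lemm}
\label{lemm.sup}
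Let $p$ and $q$ range over $\Lambda(G\cup\{x\})$.
\begin{enumerate}
\item $f_p\leq f_q$ pointwise if and only if $p\red q$.
\item $d_\infty(f_p,f_q)=d(p,q)$.
\item For every countable set $\mathcal F$ of continuous self-maps of $X$ there is $\xi\in X$ such that $d_\infty(f,h)=d(f(\xi),h(\xi))$ for all $f,h\in\mathcal F$.
\end{enumerate}
\end{lemm}
\begin{proof}
If $f_p\leq f_q$, evaluate at an atom of $G$ not free in $p$ or $q$ and use Lemma~\ref{lemm.instance}. The converse holds because $\red$ is closed under substitution.

By Corollary~\ref{corr.nonexp}(2) $d_\infty(f_p,f_q)\leq d(p,q)$. Given countably many terms, take $i$ from Proposition~\ref{prop.fresh}, and by density take $g\in G\cap M_i$. For any two of these terms the bound is attained at $\cls{g}$. This proves part~2, and with Theorem~\ref{thrm.definable} it proves part~3.
\end{proof}

\begin{prop}
\label{prop.exp}
The topology of the exponential $X^X$ is that of the metric $d_\infty$.
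\end{prop}
\begin{proof}
Write $C$ for the set of continuous self-maps with the metric $d_\infty$. By Theorem~\ref{thrm.definable} these maps are nonexpansive, so
$$
d(f(\xi),h(\zeta))\leq d_\infty(f,h)+d(\xi,\zeta).
$$
Thus evaluation $C\times X\to X$ is continuous, and so is its transpose, the identity $C\to X^X$.

Conversely, let $Z\subseteq X^X$ be compact. A sequence $(f_n)$ in $Z$ has a cluster point $f\in Z$ for the topology of $X^X$. Take $\xi$ from Lemma~\ref{lemm.sup}(3) for $\{f,f_1,f_2,\dots\}$. Evaluation at $\xi$ is continuous on $X^X$, so
$$
\liminf_n d_\infty(f_n,f)=\liminf_n d(f_n(\xi),f(\xi))=0 .
$$
Hence $Z$ is compact in $C$. A continuous bijection from a compact space to a Hausdorff space is a homeomorphism, so the two topologies agree on $Z$. The identity $X^X\to C$ is therefore continuous on compact sets. It is continuous because $X^X$ is a $k$-space.
\end{proof}

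\subsection{The completeness theorem}

\begin{defn}
\label{defn.structure}
For $k\in K$, $s\in\Lambda(G)$, and $p\in\Lambda(G\cup\{x\})$ define
$$
\boxed{\ k_X=\cls{k}\qquad\app\cls{s}=f_{sx}\qquad\lam(f_p)=\cls{\lambda x.p}.\ }
$$
\end{defn}

By Theorem~\ref{thrm.definable} and Lemma~\ref{lemm.sup}(1), $\lam$ is a well-defined function on the whole of $X^X$.

\begin{thrm}[Full topological completeness]
\label{thrm.main}
For every reduction theory $\Pi$, Definitions~\ref{defn.G} and~\ref{defn.structure} give a full model $X$ with the following properties.
\begin{enumerate}
\item For all $s,t\in\Lambda(\V)$,
$$
\boxed{\ X\vDash s\leq t\quad\text{if and only if}\quad s\red t.\ }
$$
\item $X$ is a connected metric space. It has $\cont$ points unless $\Pi$ is trivial.
\item Every continuous self-map of $X$ is nonexpansive, monotone, and defined by a term with parameters in $X$. The exponential $X^X$ is metrised by $d_\infty$, and $\app$ and $\lam$ are nonexpansive.
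\item If $\Pi$ has $\eta$-expansion then $X$ is $\eta$-expansive.
\item If $\Pi$ is a $\lambda$-theory then $X$ is a reflexive space and $\lam$ embeds $X^X$ isometrically in $X$. If $\Pi$ is also extensional then $\lam$ is an isometry of $X^X$ onto $X$.
\end{enumerate}
\end{thrm}
\begin{proof}
We first check Definition~\ref{defn.model}. The order is closed by Proposition~\ref{prop.metric}. Every $f_p$ is monotone, and $\app$ and $\lam$ are monotone by Lemma~\ref{lemm.sup}(1). By Lemma~\ref{lemm.sup}(2) and Corollary~\ref{corr.nonexp},
$$
d_\infty(f_{sx},f_{tx})=d(sx,tx)\leq d(s,t)
\quad\text{and}\quad
d(\lambda x.p,\lambda x.q)\leq d(p,q)=d_\infty(f_p,f_q).
$$
So $\app$ and $\lam$ are nonexpansive, and by Proposition~\ref{prop.exp} they are continuous. Finally $\app(\lam(f_p))=f_{(\lambda x.p)x}\leq f_p$, since $(\lambda x.p)x\red p$.

\begin{enumerate}
\item Given $\nu:\V\to X$, choose $\theta:\V\to\Lambda(G)$ with $\nu(a)=\cls{\theta a}$. We claim that $\den{s}\nu=\cls{\theta s}$, by induction on $s$ for all such $\nu$ and $\theta$.

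Variables, constants, and applications are immediate. For $\lambda a.s$, let $p$ result from $s$ by substituting $x$ for $a$ and $\theta b$ for every other variable $b$. By the inductive hypothesis the map $\xi\mapsto\den{s}\nu[a\ssm\xi]$ is $f_p$. No $\theta b$ has $x$ free, so $\lam(f_p)=\cls{\lambda x.p}=\cls{\theta(\lambda a.s)}$.

Hence $X\vDash s\leq t$ if and only if $\theta s\red\theta t$ for all $\theta:\V\to\Lambda(G)$. This holds if $s\red t$. For the converse, let $\theta$ inject $\V$ into $G$ and use Remark~\ref{rmrk.extend}.

\item If $X$ were disconnected, it would have a continuous self-map with exactly two values. By Theorem~\ref{thrm.definable} this is some $f_p$. One of its values, say $\cls{u}$ with $u\in\Lambda(G)$, is taken at $\cls{g}$ for infinitely many $g\in G$. Choosing such a $g$ not free in $p$ or $u$, we get $p\equiv u$ by Lemma~\ref{lemm.instance}. Then $f_p$ is constant, a contradiction.

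If $a\equiv b$ for distinct atoms then by substitution $\Pi$ is trivial. Otherwise $G$ injects into $X$. Since $G$ meets every $M_i$ it has $\cont$ elements, and so does $\Lambda(G)$.

\item This is Theorem~\ref{thrm.definable} and Proposition~\ref{prop.exp}, with the estimates above.

\item $\cls{s}\leq\cls{\lambda x.sx}=\lam(\app\cls{s})$.

\item If $\red$ is symmetric then $\leq$ is equality, so $\app\circ\lam=\id$. Both maps are nonexpansive, so $\lam$ preserves distances. In the extensional case part~4 gives $\lam\circ\app=\id$ as well.
\qedhere
\end{enumerate}
\end{proof}

\begin{corr}
\label{corr.complete}
Suppose $\mathcal T$ is a set of pairs of terms. The following are equivalent:
\begin{enumerate}
\item $(s,t)$ is in the least reduction theory containing $\mathcal T$.
\item $s\leq t$ holds in every full model that validates $\mathcal T$.
\item $s\leq t$ holds in every connected metric full model that validates $\mathcal T$.
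\end{enumerate}
The same holds for theories with $\eta$-expansion and $\eta$-expansive models, and for $\lambda$-theories and reflexive spaces.
\end{corr}
\begin{proof}
Proposition~\ref{prop.sound} gives $1\Rightarrow2$, and $2\Rightarrow3$ is clear. For $3\Rightarrow1$, apply Theorem~\ref{thrm.main} to the least theory of the relevant kind containing $\mathcal T$.
\end{proof}

\subsection{Representation of $\lambda$-algebras}

Recall that a \textbf{$\lambda$-algebra} is a combinatory algebra in which $\beta$-convertible terms, with constants for its elements, have equal values \cite[Section~5.2]{Ba}. As usual, its combinators $\mathbf k$ and $\mathbf s$ are the values of the corresponding $\lambda$-terms.

\begin{corr}
\label{corr.embed}
Every $\lambda$-algebra $A$ with $|A|\leq\cont$ is isomorphic to a closed discrete subalgebra of a connected reflexive metric space.
\end{corr}
\begin{proof}
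Take $K=A$. We use the absolute interpretation of \cite{Se02}: put $s\red t$ when $\lambda\vec a.s$ and $\lambda\vec a.t$ have the same value in $A$, where $\vec a=a_1\dots a_n$ is a list of distinct variables including those free in $s$ and $t$. Observe that
$$
\lambda\vec b.\theta s\ =_\beta\ \bigl(\lambda c\,\vec b.\,c\,(\theta a_1)\cdots(\theta a_n)\bigr)(\lambda\vec a.s)
\quad\text{and}\quad
\lambda\vec a.st\ =_\beta\ \bigl(\lambda c\,c'\vec a.\,c\,\vec a\,(c'\vec a)\bigr)(\lambda\vec a.s)(\lambda\vec a.t).
$$
The first identity shows that the choice of list does not matter (substitute a closed term for any unused variable), and gives clause~3 of Definition~\ref{defn.theory}. The second gives clause~1. Clause~2 follows by listing the abstracted variable last. Clause~4 holds because $A$ is a $\lambda$-algebra. So $\Pi$ is a $\lambda$-theory, and on closed terms it is equality of values in $A$.

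Hence $k\mapsto\cls{k}$ is an injective homomorphism from $A$ to $X_\Pi$. By Proposition~\ref{prop.metric} distinct points of its image are at distance $\gap(\varnothing)=1$, so the image is closed and discrete.
\end{proof}

\subsection{Interlude: what a metric model must look like}

Some features of our spaces are forced. In particular the cardinality in Theorem~\ref{thrm.main} cannot be lowered.

\begin{prop}
\label{prop.forced}
A metrisable reflexive space $X$ with more than one point is connected, has at least $\cont$ points, and contains no arc.
\end{prop}
\begin{proof}
Let $\mathsf Y$ be a fixed-point combinator. Then $\mathit{fix}(f)=\den{\mathsf Y}\cdot\lam(f)$ is a fixed point of $f$, and it depends continuously on $f\in X^X$. A disconnected space has a continuous self-map without fixed points, so $X$ is connected. The distances from one point then fill a nondegenerate interval, so $|X|\geq\cont$.

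Suppose $\iota:[0,1]\to X$ is an embedding. By Tietze's theorem there is a continuous $r:X\to[0,1]$ with $r\circ\iota=\id$. For $c\in[-1,1]$ put $h_c(y)=\max(0,\min(1,y+c))$. Then $r(\mathit{fix}(\iota\circ h_c\circ r))$ is a fixed point of $h_c$ and is continuous in $c$. But it must be $0$ for $c<0$ and $1$ for $c>0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From full models to nominal lattices}
\label{sect.nominal}

We now derive the completeness theorem of \cite{GG} from Theorem~\ref{thrm.main}. In this section $K=\varnothing$, and the atoms are the variables $\V$.

\subsection{The lattice semantics}

An object of the category $\india$ of \cite[Subsections~4.3, 4.4, and~9.1]{GG} is a countable bounded distributive lattice $\mathcal D$ in nominal sets with the following structure. We write $a\#F$ when $a$ is not in the support of $F$, and $a$ and $b$ are distinct.
\begin{enumerate}
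\item There is a greatest element $\forall a.F$ below $F$ for which $a$ is fresh. If $a\#F'$ then $F'\vee\forall a.F=\forall a.(F'\vee F)$.
\item There is an equivariant action $F[a\sm u]$ of a termlike $\sigma$-algebra, which for us will be $\Lambda(\V)$. It commutes with $\wedge$ and $\vee$, and with $\forall b$ when $b\#u$. It satisfies
$$
\begin{array}{ll}
F[a\sm a]=F, & b\#F\Rightarrow F[a\sm u]=((b\ a)\cdot F)[b\sm u],\\
a\#F\Rightarrow F[a\sm u]=F,\quad & a\#v\Rightarrow F[a\sm u][b\sm v]=F[b\sm v][a\sm u[b\ssm v]].
\end{array}
$$
There is an equivariant map $\partial:\Lambda(\V)\to\mathcal D$ with $\partial(s[a\ssm u])=(\partial s)[a\sm u]$.
\item There are equivariant operations $\bullet$ and $\multimap$, such that $F\bullet F'\leq F''$ if and only if $F\leq F'\multimap F''$, and $\bullet$ preserves finite joins in each argument. The action $[a\sm u]$ commutes with $\bullet$ and with $\partial b\multimap(-)$. If $a\#F'$ then
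$$
(\forall a.F)\bullet F'\leq\forall a.(F\bullet F')\quad\text{and}\quad\forall a.(F'\multimap F)\leq F'\multimap\forall a.F .
$$
\end{enumerate}
The remaining compatibility axioms in \cite{GG} follow from item~3. Terms are interpreted using $\partial a$ for variables, $\bullet$ for application, and $\forall a.(\partial a\multimap F)$ for abstraction. The lattice is \textbf{replete} when the image of $\partial$ is closed under application and abstraction.

\subsection{The lattice of a full model}

\begin{prop}
\label{prop.lattice}
For every $\eta$-expansive full model $X$ there is a replete $\mathcal D\in\india$ which validates the same inequalities between terms as $X$. If the order on $X$ is equality then $\mathcal D$ can be chosen Boolean.
\end{prop}
\begin{proof}
For down-closed $U,U'\subseteq X$ define down-closed sets
$$
U\bullet U'={\downarrow}\{\xi\cdot\zeta\mid\xi\in U,\ \zeta\in U'\}
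\quad\text{and}\quad
U'\multimap U=\{\xi\mid\xi\cdot\zeta\in U\text{ for all }\zeta\in U'\}.
$$
These operations are adjoint. Also $\bullet$ preserves arbitrary unions in each argument, and $U'\multimap(-)$ preserves arbitrary intersections.

Let $\mathcal L$ be the set of functions $F$ from valuations to down-closed subsets of $X$ that depend on only finitely many variables. Give it the lattice operations, $\bullet$, and $\multimap$ pointwise, and put
$$
\begin{array}{r@{\ }l@{\qquad}r@{\ }l}
(\pi\cdot F)(\nu)=&F(\nu\circ\pi) & (\forall a.F)(\nu)=&\bigcap_{\zeta\in X}F(\nu[a\ssm\zeta])\\
F[a\sm u](\nu)=&F(\nu[a\ssm\den{u}\nu]) & (\partial u)(\nu)=&{\downarrow}\den{u}\nu .
\end{array}
$$
Then $\mathcal L$ is a nominal set. Moreover $a\#F$ exactly when $F$ does not depend on $\nu(a)$; for the forward direction, swap $a$ with a fresh variable on which $F$ does not depend.

Item~1 follows, since binary union distributes over arbitrary intersection. For item~2, evaluate both sides of each equation at $\nu$, using $\den{s[a\ssm u]}\nu=\den{s}\nu[a\ssm\den{u}\nu]$. The action $[a\sm u]$ only changes the valuation, so it commutes with every pointwise operation. The rest of item~3 follows from the properties of $\bullet$ and $\multimap$ on sets.

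Let $\mathcal D\subseteq\mathcal L$ be generated from the elements $\partial u$ by all of these operations. There are countably many generators and operations, so $\mathcal D$ is countable, and it inherits items~1 to~3. If $\leq$ is equality then every subset of $X$ is down-closed, and we may close under pointwise complement as well.

By monotonicity of application, $\partial s\bullet\partial t=\partial(st)$. For abstraction, fix $\nu$ and put $h(\zeta)=\den{s}\nu[a\ssm\zeta]$. Then
$$
\begin{array}{r@{\ }l@{\qquad}l}
\xi\in\bigl(\forall a.(\partial a\multimap\partial s)\bigr)(\nu)
\Leftrightarrow&\xi\cdot\zeta'\leq h(\zeta)\text{ whenever }\zeta'\leq\zeta&\text{definitions}\\
\Leftrightarrow&\app(\xi)\leq h&\app(\xi)\text{ is monotone}\\
\Leftrightarrow&\xi\leq\lam(h).&
\end{array}
$$
The last step uses $\app\circ\lam\leq\id$ and $\id\leq\lam\circ\app$. So $\forall a.(\partial a\multimap\partial s)=\partial(\lambda a.s)$. Thus $\mathcal D$ is replete and interprets each $s$ as $\partial s$. Finally, $\partial s\leq\partial t$ says exactly that $X\vDash s\leq t$.
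\end{proof}

\begin{corr}[{Gabbay and Gabbay \cite[Subsection~11.9]{GG}}]
\label{corr.GG}
If $s\leq t$ holds in every $\mathcal D\in\india$ that validates $\mathcal T$, then $(s,t)$ is in the least reduction theory with $\eta$-expansion containing $\mathcal T$.
\end{corr}
\begin{proof}
Call that theory $\Pi$. Apply Proposition~\ref{prop.lattice} to $X_\Pi$, and use Theorem~\ref{thrm.main}.
\end{proof}

\begin{rmrk}
The canonical model of \cite{GG} does not support classical negation \cite[Subsection~11.8]{GG}. Proposition~\ref{prop.lattice} shows that every extensional $\lambda$-theory is nevertheless the theory of a Boolean object of $\india$.
\end{rmrk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}

Asking that all continuous functions be representable places no constraint on the theory of a model, even when the space must be connected and metric.

Our result strengthens the completeness theorem of \cite{GG}; we neither use nor extend its duality theorem. Like the canonical model there, $X_\Pi$ is built from syntax. Its construction also uses a well-ordering of the continuum. The class of models in Definition~\ref{defn.model}, however, is described without reference to terms.

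\subsection{Related work}

\subsubsection{Completeness theorems}

Besides \cite{GG,GG14}, the closest general result is Scott's theorem that every $\lambda$-theory comes from a reflexive object in some cartesian closed category \cite{Sc}. That category is built from the theory. Awodey represents simply-typed theories by sheaves over a space \cite{Aw}, and again the space depends on the theory. In Theorem~\ref{thrm.main} the category is fixed in advance and its arrows are ordinary continuous functions.

Di Gianantonio, Honsell, and Plotkin also work in a fixed category \cite{DHP}. Starting from the term model, they obtain an $\omega_1$-continuous model with theory $\lambda\beta\eta$.

\subsubsection{Incompleteness theorems}

Honsell and Ronchi Della Rocca found a theory that is not the theory of any reflexive cpo \cite{HR}. Salibra proved incompleteness for partial orders with a least element, and for co-connected topological models \cite{Sa}; see also Carraro and Salibra \cite{CS}. These results concern nontrivial orders or weak separation properties. Our models of $\lambda$-theories are metric and are ordered by equality, so the results do not apply to them.

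For the same reason we do not settle Selinger's order-incompleteness problem \cite{Se03}, or the question of whether a reflexive cpo can have theory exactly $\lambda\beta$ or $\lambda\beta\eta$ \cite{TLCA}.

\subsubsection{Hausdorff and metric models}

By \cite{HM}, a nondegenerate reflexive space cannot be compact. Barendregt and van Mill \cite{BvM} consider combinatory algebras with a topology in which the continuous and the representable functions coincide, and ask for countable examples. Ours are uncountable. Dal Lago, Honsell, Lenisa, and Pistone study metric semantics in categories of nonexpansive maps \cite{DHLP}. In our models nonexpansiveness of self-maps is a consequence of continuity.

\subsubsection{Free algebras and rigid spaces}

The distance of Definition~\ref{defn.links} and the collapsing argument of Lemma~\ref{lemm.collapse} adapt \'Swierczkowski's work \cite{Sw}. Destroying unwanted maps one at a time, by including a point and excluding its image, is a classical method. De Groot used it to build rigid spaces \cite{dG}, and van Mill to build a topological group whose only homeomorphisms are translations \cite{vM}.

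The nearest precedent we know for Theorem~\ref{thrm.definable} is due to Trnkov\'a \cite{Tr}. She realises the clone of a free variety of a given type, with sufficiently many constants, as the clone of continuous operations on a metrisable space. Here we must allow arbitrary equations and must also control the topology of the function space. Propositions~\ref{prop.segment} and~\ref{prop.fresh} meet these two needs.

\subsection{Future work}

\subsubsection{Separable or complete models}

If $\Pi$ is nontrivial then by Proposition~\ref{prop.metric} atoms in the middles of distinct pages are at distance $1$, so $X_\Pi$ is not separable. Proposition~\ref{prop.fresh} relies on having uncountably many pages. We do not know whether a nondegenerate reflexive metric space can be separable, or whether it can be complete.

\subsubsection{Larger algebras}

Corollary~\ref{corr.embed} stops at cardinality $\cont$ because Definition~\ref{defn.G} must never run out of points in a page. It would be interesting to know whether every $\lambda$-algebra embeds in a reflexive metric space.

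\end{document}
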